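\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\hcal}{\mathcal H}
\newcommand{\bcal}{\mathcal B}
\newcommand{\ccal}{\mathcal C}
\newcommand{\ocal}{\mathcal O}
\newcommand{\acal}{\mathcal A}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\phi}{\varphi}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Resultants and large deviations of common zeros]
{Degenerations of resultants, Bergman geodesics and large deviations of common zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

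\begin{document}

\begin{abstract}
Let $L\to M$ be a very ample, positively curved Hermitian line bundle over a projective manifold of dimension $n$. We prove large deviations bounds, at the speed $k^{n+1}$ and with an explicit rate function, for the common zeros of $q$ independent Gaussian sections of $L^k$, in every codimension $1\le q\le n$. The upper and lower bounds agree on an infinite dimensional family of Monge--Amp\`ere currents, and everywhere when $q=1$. In particular, the probability that a random system of $n$ equations has no solution in a small fixed ball lies between $e^{-Ck^{n+1}}$ and $e^{-ck^{n+1}}$.

The main new estimate bounds negative moments of the resultant. It is proved by degenerating the resultant to a monomial, in imitation of a toric test configuration, and using convexity along Bergman geodesics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

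The starting point of this article is the work of Song and Zelditch \cite{SoZ} on the geodesic rays which Phong and Sturm \cite{PS} attach to test configurations. On a toric variety they wrote the approximating Bergman rays as Laplace integrals over the polytope, proved a large deviations principle for the measures involved, and expressed its rate function through the symplectic potential. Thus K\"ahler potentials measure the exponential cost of rare events in $H^0(M,L^k)$. The events in \cite{SoZ} concern one point of $M$, and the speed is $k$. Our purpose is to establish such a relation for global events, namely the rare shapes of the common zero set of random sections, on an arbitrary projective manifold. We use the connection found in \cite{SoZ} in the opposite direction: degenerations and Bergman geodesics are the tools, and large deviations estimates are the result.

Zeros of random sections become equidistributed as $k\to\infty$ \cite{SZ}. On Riemann surfaces their large deviations principle is due to Zeitouni and Zelditch \cite{ZZ,Z2}, and hole events are studied in \cite{ST,GN,DGW}. For \emph{one} section in dimension $n$, Shiffman, Zelditch and Zrebiec \cite{SZZ} proved that deviations have probability at most $e^{-ck^{n+1}}$, and Zhu \cite{Zhu} computed the constant for polydisc holes in $\CP^n$. These arguments rest on the formula that expresses a divisor linearly through one plurisubharmonic function. Common zeros of several sections are given by a Monge--Amp\`ere operator, which is discontinuous in the weak topology. For them the best general bound known to us is that of Dinh and Sibony \cite{DS}, which is exponentially small in $k$ only.

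We now fix notation. Let $M$ be a connected projective manifold of dimension $n\ge1$, let $L$ be very ample, and let $h$ be a smooth metric on $L$ with curvature $\omega>0$. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, $V=\int_M\omega^n$ and $\omega_\psi=\omega+dd^c\psi$. Let $\hcal$ be the space of smooth $\psi$ with $\omega_\psi>0$. Write
$$
\Theta_r(\psi)=\sum_{j=0}^r\omega_\psi^j\wedge\omega^{r-j},\qquad
E(\psi)=\frac1{(n+1)V}\int_M\psi\,\Theta_n(\psi),
$$
so that $E$ is the Monge--Amp\`ere energy. For $\psi\in\hcal$, let $\gamma_k^\psi$ be the Gaussian probability measure on $H^0(M,L^k)$ with density proportional to $e^{-\|s\|_\psi^2}$, where
$$
\|s\|_\psi^2=\frac1V\int_M|s|_{h^k}^2\,e^{-k\psi}\,\omega_\psi^n .
$$
We omit $\psi$ when it is zero. On $\CP^n$ with the Fubini--Study metric, $\gamma_k$ is the Kostlan ensemble of polynomials of degree $k$.

Fix $1\le q\le n$, let $s_1,\dots,s_q$ be independent with law $\gamma_k$, and put
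$$
T_k=k^{-q}\,[Z(s_1,\dots,s_q)],\qquad a_k=\frac{Vk^{n+1}}{n!}.
$$
Then $T_k$ is a random point of the space $\ccal_q$ of closed strongly positive currents cohomologous to $\omega^q$. This space is compact and metrizable in the weak topology. For $T\in\ccal_q$ define $I_q(T)=D(T)+J_q(T)$, where
\begin{align*}
D(T)&=\sup\Big\{\tfrac1V\langle T-\omega^q,\chi\rangle:\ \omega^{n-q+1}+dd^c\chi\ge0\Big\},\\
J_q(T)&=\sup\Big\{(n-q+1)E(\psi)-\tfrac1V\langle T,\psi\,\Theta_{n-q}(\psi)\rangle:\ \psi\in\hcal\Big\}.
\end{align*}
Here $\chi$ runs over smooth real $(n-q,n-q)$-forms, and positivity of forms is meant in the weak sense. Both functions are nonnegative, convex and lower semicontinuous. The first is a distance of the kind used in \cite{DS}, and it dominates a multiple of the $(C^2)^*$ norm of $T-\omega^q$. For $q=n$ the second is the pluricomplex energy of \cite{BBGZ}, which governs Berman's large deviations principle for determinantal processes \cite{Be}.

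\begin{theo}\label{LD}
Let $1\le q\le n$.
\begin{enumerate}
\item For every closed set $\mathcal F\subset\ccal_q$,
$$\limsup_{k\to\infty}\frac1{a_k}\log\Prob(T_k\in\mathcal F)\le-\inf_{\mathcal F}I_q .$$
\item If $\phi_1,\dots,\phi_q\in\hcal$ are nonpositive and $\ocal\subset\ccal_q$ is an open set containing $\omega_{\phi_1}\wedge\dots\wedge\omega_{\phi_q}$, then
$$\liminf_{k\to\infty}\frac1{a_k}\log\Prob(T_k\in\ocal)\ge\sum_{j=1}^qE(\phi_j).$$
\end{enumerate}
\end{theo}

The next result says that these bounds give the exact rate.

\begin{theo}\label{EXACT}
\begin{enumerate}
\item Let $\phi\in\hcal$ be nonpositive, and suppose that it vanishes on the common zero set of some $n-q+1$ sections of a positive power of $L$. Then $I_q(\omega_\phi^q)=-qE(\phi)$. Consequently, as $\ocal$ runs over the neighborhoods of $\omega_\phi^q$,
$$
\inf_{\ocal}\liminf_{k\to\infty}\frac{\log\Prob(T_k\in\ocal)}{a_k}
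=\inf_{\ocal}\limsup_{k\to\infty}\frac{\log\Prob(T_k\in\ocal)}{a_k}=qE(\phi).
$$
\item For $q=1$, the currents $T_k$ satisfy the full large deviations principle with speed $a_k$ and rate function $I_1(\omega_\phi)=\sup_M\phi-E(\phi)$, where $\phi$ is any $\omega$-plurisubharmonic function.
\end{enumerate}
\end{theo}

On $\CP^n$, part (1) applies in every codimension to every nonpositive K\"ahler potential with compact support in $\C^n$. Part (2) extends the theorem of \cite{ZZ}, for smooth positive metrics, to all dimensions. It can also be deduced quickly from the volume asymptotics of \cite{BB} and may be known to experts. The substance of the article is the case $q\ge2$. There we do not claim a full large deviations principle, since we do not show that $I_q$ is the exact rate at every current.

As in \cite{SoZ}, Varadhan's Lemma turns the bounds into asymptotics of Laplace integrals.

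\begin{cor}\label{LAPLACE}
Let $q=n$ and $f=v-\phi$, where $v$ is smooth with $\omega_v\ge0$, $\phi\in\hcal$ is nonpositive, and $\phi\,\omega_v=0$. Then
$$
\lim_{k\to\infty}\frac1{a_k}\log\E\exp\Big(\frac k{n!}\sum_{p\in Z(s_1,\dots,s_n)}f(p)\Big)=\frac1V\int_Mv\,\omega^n-E(\phi).
$$
\end{cor}

We also have an estimate which is uniform in the size of the deviation.

\begin{theo}\label{UNIF}
There is a constant $C$ such that, for all large $k$ and all $0<\epsilon\le1$,
$$\Prob\big(D(T_k)\ge\epsilon\big)\le\exp\Big(-\frac{\epsilon\,k^{n+1}}{n!}+Ck^n\log k\Big).$$
\end{theo}

The exponent in \cite{DS} is of order $\epsilon k$. The order $\epsilon k^{n+1}$ cannot be improved (see the remark in \S\ref{LOWER}).

\begin{cor}\label{HOLE}
Let $\Omega\subset M$ be a nonempty open set and $1\le q\le n$. There is $c>0$ such that, for large $k$,
$$\Prob\big(Z(s_1,\dots,s_q)\cap\Omega=\emptyset\big)\le e^{-ck^{n+1}} .$$
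If some section of $L$ has no zero on $\overline\Omega$, this probability is at least $e^{-Ck^{n+1}}$.
\end{cor}

These results come from an estimate for $n+1$ sections. The logarithm of the squared norm of their resultant is the height
\begin{equation}\label{HT}
\hgt(s_1,\dots,s_{n+1})=\sum_{j=1}^{n+1}\int_{Z(s_1,\dots,s_{j-1})}\log|s_j|_{h^k}^2\,(k\omega)^{n+1-j}.
\end{equation}
Put $c_k=(1-\frac1k)/n!$ and $\delta_k=k^{-k}$.

\begin{theo}\label{RES}
Let $\psi_1,\dots,\psi_{n+1}\in\hcal$ and $\widehat{\hgt}=\hgt-Vk^{n+1}\sum_jE(\psi_j)$. Let $s=(s_1,\dots,s_{n+1})$ have independent components with laws $\gamma_k^{\psi_j}$, and let $\xi$ be an independent copy of $s$. Then for large $k$,
\begin{align}
\E\exp\Big(-\frac{c_k}V\,\widehat{\hgt}(s)\Big)&\le e^{Ck^n\log k},\label{RES1}\\
\E_s\exp\Big(-c_k\,\E_\xi\,\widehat{\hgt}(s+\delta_k\xi)\Big)&\le e^{Ck^n\log k}.\label{RES2}
\end{align}
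\end{theo}

The point is that the exponent $c_k$ does not tend to zero, although the resultant has degree $Vk^n$ in each section. The reason is that the resultant degenerates to a monomial in which almost every variable has exponent $n!$. The model is the description by Gelfand, Kapranov, Zelevinsky and Sturmfels \cite{GKZ,St} of the extreme monomials of toric resultants through the subdivisions defined by convex piecewise linear functions, that is, through toric test configurations. Berndtsson's complex Pr\'ekopa theorem \cite{Bo} shows that negative moments increase under such a degeneration. A few variables have larger exponents. They account for the factor $1/V$ in \eqref{RES1}, and the small noise in \eqref{RES2} neutralizes them.

The article is organized as follows. After the background in \S\ref{BACK}, we construct the degeneration in \S\ref{DEG} and prove Theorem \ref{RES} in \S\ref{MOM}. In \S\ref{UPPER} we prove Theorem \ref{UNIF}, show that the noise does not affect the zeros, and deduce the upper bound in Theorem \ref{LD}. The lower bound, Theorem \ref{EXACT} and the corollaries are proved in \S\ref{LOWER}.

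\section{\label{BACK}Background}

Throughout, $k$ is large. Constants $C$ may depend on $(M,L,h)$ and on the potentials under discussion, but not on $k$. We write $|s|$ for pointwise norms with respect to powers of $h$, and abbreviate plurisubharmonic to psh.

\subsection{The energy}
We use the following standard facts \cite{BB,BBGZ}. The first variation of $E$ is $V^{-1}\int\dot\psi\,\omega_\psi^n$, so $E$ is increasing on smooth $\omega$-psh functions. It is convex along a smooth path $\psi_\theta$ if $\psi_{\operatorname{Re}\theta}(z)$ is $\omega$-psh in $(z,\theta)$. Every $\omega$-psh function $\phi$ is a decreasing limit of functions $\psi_j\in\hcal$ \cite{BK}, and $E(\phi)=\lim E(\psi_j)\in[-\infty,\infty)$ is independent of the sequence. Finally,
\begin{equation}\label{THETA}
dd^c\big(\psi\,\Theta_r(\psi)\big)=\omega_\psi^{r+1}-\omega^{r+1}.
\end{equation}

\subsection{Szeg\H{o} kernels and Gaussian measures}
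Let $N_k=\dim H^0(M,L^k)$, so that $kN_k=a_k+O(k^n)$. If $\{t_i\}$ is orthonormal for $\|\cdot\|_\psi$, the expansion of the Szeg\H{o} kernel \cite{Z1} gives
\begin{equation}\label{TYZ}
\Pi_k^\psi:=\sum_i|t_i|^2e^{-k\psi}=N_k\big(1+O(1/k)\big)\quad\text{in }C^2(M).
\end{equation}
In particular,
\begin{equation}\label{SUP}
|s|^2e^{-k\psi}\le2N_k\|s\|_\psi^2 .
\end{equation}
If $s$ has law $\gamma_k^\psi$ and $Y$ is an effective cycle of positive dimension, the Poincar\'e--Lelong formula gives
\begin{equation}\label{MEAN}
\E\,[Y\cdot Z(s)]=[Y]\wedge\big(k\omega_\psi+dd^c\log\Pi_k^\psi\big).
\end{equation}

Differentiating along the path $\theta\psi$ and using \eqref{TYZ}, one finds that the determinant of $\|\cdot\|_\psi^2$ relative to $\|\cdot\|^2$ is $\exp(-a_kE(\psi)+O(k^n))$ \cite{D}. If $\psi<0$ on $M$, then $\|\cdot\|_\psi\ge\|\cdot\|$ for large $k$. Comparing densities, we get
\begin{equation}\label{TILT}
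\gamma_k\ge e^{a_kE(\psi)-Ck^n}\,\gamma_k^\psi\qquad(\psi\in\hcal,\ \psi<0).
\end{equation}

We call a sequence of events \emph{negligible} if, for every $B$, their probabilities are eventually at most $e^{-Bk^{n+1}}$. Since $\E\,e^{\|s\|_\psi^2/2}=2^{N_k}$, we have
\begin{equation}\label{TAIL}
\gamma_k^\psi\big(\|s\|_\psi^2>k^{n+2}\big)\le e^{-k^{n+2}/3}.
\end{equation}
For a fixed finite list of Gaussian sections, $\acal$ denotes the event that each has squared norm at most $k^{n+2}$ in the norm defining its law. Its complement is negligible.

\subsection{Heights and resultants}
Let $Y$ be an effective cycle of dimension $r$. Let $t_j\in H^0(M,L^{\kappa_j})$, with $0\le j\le r$ and $\kappa_j\ge0$, meet $Y$ properly. Put
$$
\hgt_Y(t_0,\dots,t_r)=\sum_{j=0}^r\kappa_{j+1}\cdots\kappa_r\int_{Y\cdot Z(t_0,\dots,t_{j-1})}\log|t_j|^2\,\omega^{r-j}.
$$
We omit $Y$ when $Y=M$, which agrees with \eqref{HT}. We write $\hgt_Y^\psi$ for the same expression formed with $he^{-\psi}$ and $\omega_\psi$. This is the logarithm of the squared norm of the Deligne pairing, and it has the following properties \cite{De,BGS,Zh,GKZ}.
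\begin{itemize}
\item[(H1)] It is symmetric in the sections, and additive under products in each argument.
\item[(H2)] For smooth $\psi$, \ $\hgt_Y=\hgt_Y^\psi+\kappa_0\cdots\kappa_r\int_Y\psi\,\Theta_r(\psi)$.
\item[(H3)] $\hgt=\log|\mathcal R|^2$, where the resultant $\mathcal R$ is a polynomial on $\prod_jH^0(M,L^{\kappa_j})$, homogeneous of degree $V\prod_{i\ne j}\kappa_i$ in $t_j$.
\end{itemize}

\section{\label{DEG}Degeneration of the resultant to a monomial}

\subsection{A basis adapted to a flag}
Choose $\sigma_1,\dots,\sigma_n\in H^0(M,L)$ meeting transversally, and put $M_d=Z(\sigma_{d+1},\dots,\sigma_n)$. Then $M_0$ consists of $V$ points. Choose $\sigma_0,\sigma'\in H^0(M,L)$ such that $\sigma_0$ has no zero on $M_0$ and the numbers $\zeta_p=(\sigma'/\sigma_0)(p)$, $p\in M_0$, are distinct. The Lagrange sections
$$
e_p=\prod_{p'\ne p}\frac{\sigma'-\zeta_{p'}\sigma_0}{\zeta_p-\zeta_{p'}}\in H^0(M,L^{V-1})
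$$
satisfy $(e_p/\sigma_0^{V-1})(p')=\delta_{pp'}$ and $\sum_pe_p=\sigma_0^{V-1}$.

Let $W_\kappa\subset H^0(M,L^\kappa)$ be the space with basis $\{\sigma_0^{\kappa-V+1}e_p\}_{p\in M_0}$ if $\kappa\ge V-1$, and with basis $\{\sigma_0^\kappa\}$ if $0\le\kappa<V-1$. In both cases $\sigma_0^\kappa\in W_\kappa$. Let $\bcal_k$ be the family of sections
$$
\sigma_1^{\alpha_1}\cdots\sigma_n^{\alpha_n}\,w,\qquad\alpha\in\N^n,\quad|\alpha|\le k,\quad w\text{ a basis vector of }W_{k-|\alpha|},
$$
and let $\Lambda$ be its span. Call a member \emph{exceptional} if $k-|\alpha|<V-1$. There are $O(k^{n-1})$ exceptional members, and $\#\bcal_k=N_k+O(k^{n-1})$.

\begin{lem}\label{GRAM}
For $\psi\in\hcal$, the Gram matrix $G_k^\psi$ of $\bcal_k$ with respect to $\|\cdot\|_\psi$ has all its eigenvalues in $[e^{-Ck},e^{Ck}]$. In particular $\bcal_k$ is a basis of $\Lambda$.
\end{lem}

\begin{proof}
The upper bound is clear. The map $z=(\sigma_i/\sigma_0)_{i\ge1}$ sends a neighborhood of each point of $M_0$ biholomorphically onto a polydisc $\Delta$ about $0$. If $s$ is a linear combination of $\bcal_k$, then
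$$s/\sigma_0^k=\sum_p(e_p/\sigma_0^{V-1})\,f_p(z),$$
where the $f_p$ are polynomials of degree at most $k$ whose coefficients are exactly those of the combination. (An exceptional coefficient occurs in every $f_p$.) The $V\times V$ matrix of values of the functions $e_p/\sigma_0^{V-1}$ at the points above $z$ is the identity at $z=0$. After shrinking $\Delta$ it has bounded inverse. By \eqref{SUP}, $\sup_\Delta|f_p|\le e^{Ck}\|s\|_\psi$. Cauchy's inequalities bound the coefficients in the same way.
\end{proof}

\subsection{The initial monomial}
Put $\eta=\hgt(\sigma_0,\dots,\sigma_n)$. For sections $t_0,\dots,t_d$ of degrees $\kappa_0,\dots,\kappa_d$, define a polynomial $R_d$, up to a constant of modulus one, by
\begin{equation}\label{RD}
\log|R_d(t_0,\dots,t_d)|^2=\hgt(t_0,\dots,t_d,\sigma_{d+1},\dots,\sigma_n)-\eta\,\kappa_0\cdots\kappa_d .
\end{equation}
All identities below are understood up to such constants. By (H1) and the definition of the height, $R_d$ is symmetric, depends only on the restrictions of the $t_j$ to $M_d$, and satisfies $R_d(\sigma_0^{\kappa_0},\dots,\sigma_d^{\kappa_d})=1$. Moreover, for $d\ge1$,
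\begin{equation}\label{STRIP}
R_d(\sigma_dt_0,t_1,\dots,t_d)=R_d(t_0,\dots,t_d)\,R_{d-1}(t_1,\dots,t_d),
\end{equation}
and $R_d=1$ if all the degrees are zero. For $d=0$,
\begin{equation}\label{R0}
R_0(t)=\prod_{p\in M_0}(t/\sigma_0^{\kappa})(p).
\end{equation}

Given integer weights on the variables, the \emph{initial form} of a polynomial is the sum of its terms of maximal weight. Initial forms are multiplicative. An initial form of an initial form is again an initial form: add the second weight to a large multiple of the first.

\begin{prop}\label{MONO}
In the coordinates $x_i$ given by $\bcal_k$, the restriction of $R_n$ to $\Lambda^{n+1}$ has an initial form $\prod_ix_i^{m_i}$, with coefficient of modulus one, such that $m_i\le n!$ for the non-exceptional coordinates and $m_i\le Vn!$ for the exceptional ones. Moreover
\begin{equation}\label{FLAT}
\sum_i|m_i-n!|=O(k^{n-1}).
\end{equation}
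\end{prop}

\begin{proof}
We first cut the variables into blocks. Define ordered sets $B_n,\dots,B_0$, each with a degree function $\kappa$, as follows. Let $B_n=\{1,\dots,n+1\}$ with $\kappa\equiv k$, and let
$$
B_{d-1}=\{(i,b):\ b\in B_d,\ 0\le i\le\kappa(b)\},\qquad\kappa(i,b)=\kappa(b)-i,
$$
ordered first by $i$ and then by $b$. We call $(i,b)$ a child of $b$. To each $b\in B_d$ we attach the general element $t_b$ of
$$\bigoplus_{\alpha\in\N^d,\ |\alpha|\le\kappa(b)}\sigma_1^{\alpha_1}\cdots\sigma_d^{\alpha_d}\,W_{\kappa(b)-|\alpha|}.$$
For $b\in B_n$ these are the $n+1$ arguments of $R_n$, and the others are defined by $t_b=\sum_i\sigma_d^i\,t_{(i,b)}$. For each $d$, the coordinates of the $t_b$, $b\in B_d$, partition the variables.

A \emph{window} in $B_d$ is a tuple $b_0<\dots<b_d$ such that
$$\kappa(b_0)\ge\dots\ge\kappa(b_d)\ge\kappa(b_0)-1 .$$
We prove the following by descending induction on $d$.

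\smallskip
\noindent\emph{Claim. The restriction of $R_n$ has an initial form which is a product of factors $R_d(t_{b_0},\dots,t_{b_d})$ over windows in $B_d$, repetitions allowed, in which each $b\in B_d$ occurs at most $n!/d!$ times.}
\smallskip

For $d=n$ there is nothing to prove. Assume the claim for some $d\ge1$. For each $c\in B_{d-1}$ in increasing order, pass to the part of lowest degree in the coordinates of $t_c$. The outcome is an initial form, and it can be computed one factor at a time.

Fix a window and list the children of its members in increasing order:
$$(c_0,c_1,c_2,\dots)=\big((0,b_0),\dots,(0,b_d),(1,b_0),\dots\big).$$
The degrees are nonincreasing along this list and drop by one every $d+1$ steps. Hence any $d$ consecutive terms form a window in $B_{d-1}$. For $c_r=(i,b)$ put $u_r=\sum_{i'\ge i}\sigma_d^{i'-i}t_{(i',b)}$. Then $u_r=t_{c_r}$ on $M_{d-1}$, and
$$u_r=t_{c_r}+\sigma_du_{r+d+1}\qquad\text{if }\kappa(c_r)\ge1 .$$
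Our factor is $R_d(u_0,\dots,u_d)$. If $\kappa(c_r)\ge1$, then setting $t_{c_r}=0$ in $R_d(u_r,\dots,u_{r+d})$ gives, by \eqref{STRIP},
$$
R_d(u_{r+1},\dots,u_{r+d+1})\;R_{d-1}(t_{c_{r+1}},\dots,t_{c_{r+d}}).
$$
This polynomial is nonzero, because the arguments of each factor can be specialized to powers of $\sigma_0,\sigma_1,\dots$. It is therefore the part of lowest degree in $t_{c_r}$. The factor $R_{d-1}$ is homogeneous in each block, so later steps do not change it. At the first $r$ with $\kappa(c_r)=0$, the remaining factor $R_d(u_r,\dots,u_{r+d})$ equals $1$. Thus our factor is replaced by
$$\prod_{r:\ \kappa(c_r)\ge1}R_{d-1}(t_{c_{r+1}},\dots,t_{c_{r+d}}).$$
Each child occurs here at most $d$ times, and the claim follows for $d-1$.

For $b\in B_0$, \eqref{R0} shows that $R_0(t_b)$ is the product of the $V$ coordinates of $t_b$ if $\kappa(b)\ge V-1$. Otherwise it is the $V$th power of the single, exceptional, coordinate. This gives the bounds on $m_i$. By (H3), $\sum_im_i=(n+1)Vk^n$, so $\sum_i(m_i-n!)=O(k^{n-1})$. The positive terms of this sum come from exceptional coordinates and add up to $O(k^{n-1})$. This proves \eqref{FLAT}.
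\end{proof}

\section{\label{MOM}Bergman geodesics and negative moments: Proof of Theorem \ref{RES}}

\subsection{The norming constants}
To evaluate the monomial on Gaussian sections we need the determinant of $G_k^\psi$. For a torus invariant metric on $\CP^n$ and the standard flag, $\bcal_k$ is the monomial basis. The next lemma is then obtained by summing over lattice points the asymptotics of the norming constants used in \cite{SoZ}. In general it is a one-sided, quantitative form of the Robin formula in \cite{BB}. The convexity argument is Donaldson's \cite{D}.

\begin{lem}\label{DET}
For $\psi\in\hcal$,
$$\log\det G_k^\psi\le a_k\Big(\frac\eta{(n+1)V}-E(\psi)\Big)+Ck^n\log k .$$
\end{lem}

\begin{proof}
By (H2), replacing $h$ by $he^{-\psi}$ replaces $\eta$ by $\eta-(n+1)VE(\psi)$. So we may assume $\psi=0$.

The functions $\rho_k=\frac1k\log\sum_{i=0}^n|\sigma_i|^{2k}$ are smooth, $\omega$-psh and uniformly bounded. The metric $(he^{-\rho_k})^k$ is the pullback of the Fubini--Study metric by the map $[\sigma_0^k:\dots:\sigma_n^k]$, which has degree $Vk^n$. Hence $\hgt^{\rho_k}(\sigma_0^k,\dots,\sigma_n^k)$ is $Vk^n$ times the Fubini--Study height of the coordinates on $\CP^n$. By (H1), $\hgt^{\rho_k}(\sigma_0,\dots,\sigma_n)=O(1/k)$, and by (H2),
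\begin{equation}\label{RHO}
E(\rho_k)=\frac\eta{(n+1)V}+O(1/k).
\end{equation}

Let $e^{\lambda_i}$ be the eigenvalues of $G_k$. There is an orthonormal basis $\{t_i\}$ of $\Lambda$ with
$$\sum_ie^{\lambda_i}|t_i|^2=\sum_{b\in\bcal_k}|b|^2\le CN_ke^{k\rho_k}.$$
Complete it to an orthonormal basis of $H^0(M,L^k)$. For the $O(k^{n-1})$ new vectors put $\lambda_i=-C'k$, with $C'$ so large that $e^{\lambda_i}|t_i|^2\le e^{k\rho_k}$. Then $|\lambda_i|\le Ck$ for all $i$, and $\sum_i\lambda_i=\log\det G_k+O(k^n)$.

Consider the Bergman geodesic
$$\psi_\theta=\frac1k\log\sum_ie^{\theta\lambda_i}|t_i|^2,\qquad0\le\theta\le1 .$$
We have $\psi_0\ge0$ and $\psi_1\le\rho_k+C\frac{\log k}k$. By \eqref{TYZ},
$$
\frac d{d\theta}\Big|_{\theta=0}E(\psi_\theta)=\frac1k\sum_i\lambda_i\int_M\frac{|t_i|^2}{\Pi_k}\,\frac{\omega_{\psi_0}^n}V=\frac1{kN_k}\sum_i\lambda_i+O(1/k).
$$
Convexity and monotonicity of $E$ give
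$$\frac{\log\det G_k}{kN_k}\le E(\psi_1)+\frac Ck\le E(\rho_k)+C\frac{\log k}k ,$$
and \eqref{RHO} finishes the proof.
\end{proof}

\subsection{Negative moments increase under degeneration}
We use the following theorem of Berndtsson \cite{Bo}.

\medskip
\noindent{\bf Complex Pr\'ekopa theorem.} {\it Let $B\subset\C^N$ be a ball centered at $0$. Let $\Phi(\tau,y)$ be psh on $\C\times B$, with $\Phi(\tau,e^{i\theta}y)=\Phi(\tau,y)$ for all real $\theta$. Then $\tau\mapsto-\log\int_Be^{-\Phi(\tau,y)}\,dy$ is subharmonic or identically $-\infty$.}
\medskip

Let $\zeta,\zeta'$ be independent standard complex Gaussians. For $a,\delta\ge0$ put
$$g_\delta(a)=\E_\zeta\exp\big(-a\,\E_{\zeta'}\log|\zeta+\delta\zeta'|^2\big).$$
By the sub-mean value inequality, the inner expectation is at least $\log|\zeta|^2$. It is also at least $\E\log|\delta\zeta'|^2\ge\log\delta^2-1$. Therefore
\begin{equation}\label{GD}
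g_\delta(a)\le\Gamma(1-a)\le\frac1{1-a}\quad(a<1),\qquad g_\delta(a)\le(e/\delta^2)^a\quad(\delta>0).
\end{equation}

The next lemma is a quantitative counterpart of the semicontinuity of singularity exponents \cite{DK}.

\begin{lem}\label{PREK}
Let $F$ be a homogeneous polynomial on $\C^N$ with initial form $\prod_ix_i^{m_i}$ for integer weights $w_1<\dots<w_N$. Let $x$ be a nondegenerate centered complex Gaussian vector and $x'$ an independent copy. Let $v_i$ be the conditional variance of $x_i$ given $x_1,\dots,x_{i-1}$. Then for $c>0$ and $\delta\ge0$,
$$
\E_x\exp\big(-c\,\E_{x'}\log|F(x+\delta x')|^2\big)\le\prod_iv_i^{-cm_i}\,g_\delta(cm_i).
$$
\end{lem}

\begin{proof}
Write $x=Ay$ and $x'=Ay'$, where $y,y'$ are standard Gaussian vectors and $A$ is lower triangular with diagonal entries $v_i^{1/2}$. Off-diagonal entries only produce terms of lower weight. Hence
$$F_\tau(y)=\tau^{\langle w,m\rangle}F\big(A(\tau^{-w_1}y_1,\dots,\tau^{-w_N}y_N)\big)$$
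is a polynomial in $(\tau,y)$, with $F_1(y)=F(Ay)$ and $F_0(y)=\prod_iv_i^{m_i/2}y_i^{m_i}$. The function
$$\Phi(\tau,y)=c\,\E_{y'}\log|F_\tau(y+\delta y')|^2+|y|^2$$
is psh. It is invariant under $y\mapsto e^{i\theta}y$, because $F_\tau$ is homogeneous and the law of $y'$ is unitarily invariant. The same invariance shows that $\int_Be^{-\Phi(\tau,y)}dy$ depends only on $|\tau|$. By Berndtsson's theorem and the sub-mean value inequality, its value at $\tau=1$ is at most its value at $\tau=0$. Let $B$ exhaust $\C^N$. At $\tau=0$ the integral splits into the stated product.
\end{proof}

\subsection{Proof of Theorem \ref{RES}}
On the $j$th copy of $H^0(M,L^k)$, use the coordinates given by $\bcal_k$ on $\Lambda$, together with orthonormal coordinates on the orthogonal complement of $\Lambda$ for $\|\cdot\|_{\psi_j}$. Restriction to $\Lambda^{n+1}$ is the passage to an initial form. So the monomial of Proposition \ref{MONO} is an initial form of $R_n$ itself, with exponent zero in the complementary coordinates. Since it is a single monomial, we may perturb the weights to make them distinct, and order the variables accordingly.

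The $n+1$ sections are independent, and so are the two orthogonal components of each. Hence the conditional variances of the $\Lambda$-coordinates of $s_j$ have product $1/\det G_k^{\psi_j}$. By Lemma \ref{GRAM} they lie in $[e^{-Ck},e^{Ck}]$. Using \eqref{FLAT} and Lemma \ref{DET}, we obtain
\begin{align*}
\sum_im_i\log v_i&=-n!\sum_j\log\det G_k^{\psi_j}+O(k^n)\\
&\ge-\eta k^{n+1}+Vk^{n+1}\sum_jE(\psi_j)-Ck^n\log k .
\end{align*}
By \eqref{RD}, $\hgt=\log|R_n|^2+\eta k^{n+1}$. So for $0<c\le1$, Lemma \ref{PREK} gives
$$
\E_s\exp\big(-c\,\E_\xi\widehat{\hgt}(s+\delta\xi)\big)\le e^{Ck^n\log k}\prod_ig_\delta(cm_i).
$$
There are $O(k^n)$ factors. If $c=c_k/V$ and $\delta=0$, then $cm_i\le1-1/k$ for all $i$, and each factor is at most $k$ by \eqref{GD}. This proves \eqref{RES1}. If $c=c_k$ and $\delta=\delta_k$, the same bound holds for the non-exceptional coordinates. Each of the $O(k^{n-1})$ exceptional ones contributes at most $(ek^{2k})^V$. This proves \eqref{RES2}. \qed

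\section{\label{UPPER}Large deviations upper bound}

\subsection{The height controls the zeros}
For $\psi\in\hcal$ and $\chi$ with $\omega^{n-q+1}+dd^c\chi\ge0$, put
$$
\ell_{\chi,\psi}(T)=\tfrac1V\langle T-\omega^q,\chi\rangle+(n-q+1)E(\psi)-\tfrac1V\langle T,\psi\,\Theta_{n-q}(\psi)\rangle .
$$
These are continuous affine functions on $\ccal_q$, and $I_q$ is their supremum.

\begin{lem}\label{GREEN}
Let $\psi_j=0$ for $j\le q$ and $\psi_j=\psi$ for $j>q$. Let $s_1,\dots,s_{n+1}\in H^0(M,L^k)$ have no common zero, and put $T=k^{-q}[Z(s_1,\dots,s_q)]$. Then
$$
\widehat{\hgt}(s)\le-Vk^{n+1}\ell_{\chi,\psi}(T)+Vk^n\sum_{j=1}^{n+1}\log\big(2N_k\|s_j\|_{\psi_j}^2\big).
$$
\end{lem}

\begin{proof}
Write $Z_j=Z(s_1,\dots,s_j)$, $Z_0=M$ and $\lambda_j=\log(2N_k\|s_j\|_{\psi_j}^2)$. By \eqref{SUP}, the current
$$U=k^{-q}\sum_{j=1}^q\big(\log|s_j|^2-\lambda_j\big)\,[Z_{j-1}]\wedge(k\omega)^{q-j}$$
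is strongly negative. By the Poincar\'e--Lelong formula, $dd^cU=T-\omega^q$. Pairing $U$ with $\omega^{n-q+1}+dd^c\chi$ gives
$$\langle U,\omega^{n-q+1}\rangle\le-\langle T-\omega^q,\chi\rangle .$$
The first $q$ terms of \eqref{HT} add up to $k^{n+1}\langle U,\omega^{n-q+1}\rangle+Vk^n\sum_{j\le q}\lambda_j$. The others add up to $\hgt_{Z_q}(s_{q+1},\dots,s_{n+1})$. By (H2), \eqref{SUP} and the positivity of $\omega_\psi$, the latter is at most
$$k^{n+1}\langle T,\psi\,\Theta_{n-q}(\psi)\rangle+Vk^n\sum_{j>q}\lambda_j .$$
Add the two bounds and subtract $Vk^{n+1}(n-q+1)E(\psi)$.
\end{proof}

\subsection{Proof of Theorem \ref{UNIF}}
Adjoin independent sections $s_{q+1},\dots,s_{n+1}$ with law $\gamma_k$. Apply Lemma \ref{GREEN} with $\psi=0$ and take the supremum over $\chi$. On $\acal\cap\{D(T_k)\ge\epsilon\}$ we get
$$\hgt(s)\le-V\epsilon k^{n+1}+Ck^n\log k .$$
The theorem follows from \eqref{RES1}, Markov's inequality and \eqref{TAIL}. \qed

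\subsection{The smoothed zero current}
To remove the factor $V$ we must use \eqref{RES2}. Let $\xi_1,\dots,\xi_q$ be further independent sections with law $\gamma_k$, and put
$$\overline T_k=k^{-q}\,\E_\xi\,[Z(s_1+\delta_k\xi_1,\dots,s_q+\delta_k\xi_q)]\in\ccal_q .$$

\begin{prop}\label{SMOOTH}
For all $\chi,\psi$ as above and all $r>0$,
$$\limsup_{k\to\infty}\frac1{a_k}\log\Prob\big(\ell_{\chi,\psi}(\overline T_k)\ge r\big)\le-r .$$
\end{prop}

\begin{proof}
For $q<j\le n+1$ adjoin independent $s_j,\xi_j$ with law $\gamma_k^\psi$. Apply Lemma \ref{GREEN} to $s+\delta_k\xi$ and average over $\xi$. By Jensen's inequality,
$$\E_\xi\log\|s_j+\delta_k\xi_j\|_{\psi_j}^2\le\log\big(\|s_j\|_{\psi_j}^2+\delta_k^2N_k\big).$$
So on the event $\acal$ for the sections $s_j$,
$$\E_\xi\widehat{\hgt}(s+\delta_k\xi)\le-Vk^{n+1}\ell_{\chi,\psi}(\overline T_k)+Ck^n\log k .$$
Now use \eqref{RES2} and Markov's inequality, noting that $c_kVk^{n+1}=(1-1/k)a_k$.
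\end{proof}

\subsection{Most zeros are well conditioned}
It remains to compare $T_k$ with $\overline T_k$. At a common zero $p$ of $n$ sections, put $\Jac(p)=|\det(\nabla s_1,\dots,\nabla s_n)(p)|^2$, measured with $h^k$ and $\omega$.

\begin{lem}\label{COND}
Let $s_1,\dots,s_n$ be independent with law $\gamma_k$. For all $\epsilon,B>0$ there is $A>0$ such that, for large $k$,
$$\Prob\Big(\#\{p\in Z(s_1,\dots,s_n):\ \Jac(p)<e^{-Ak}\}\ge\epsilon k^n\Big)\le e^{-Bk^{n+1}}.$$
\end{lem}

\begin{proof}
Almost surely there are $Vk^n$ zeros, all simple. Call a zero \emph{bad} if $\Jac(p)<e^{-Ak}$. Put
$$c=\frac1{Vn!},\qquad A'=\frac A{2n},\qquad r=\lfloor c\epsilon k^n/2\rfloor .$$
Let $\ev_p\in H^0(M,L^k)^*$ be evaluation at $p$ in a unit frame, so that $\|\ev_p\|^2\le2N_k$. Select bad zeros $p_1,p_2,\dots$ one at a time, for as long as possible, requiring that $\ev_{p_i}$ have squared distance at least $e^{-A'k}$ from the span of its predecessors. Suppose there are at least $\epsilon k^n$ bad zeros. There are two cases.

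\smallskip
\emph{Case 1: at least $r$ zeros are selected.} Let $Q(p_1,\dots,p_r)$ be the Gram determinant of $\ev_{p_1},\dots,\ev_{p_r}$. For the selected zeros, $Q\ge e^{-A'kr}$. For any $r$ points with $Q>0$, the Gaussian vector $(s_j(p_i))_{i,j}\in\C^{nr}$ has density $\pi^{-nr}Q^{-n}$ at the origin. The weighted Kac--Rice formula \cite[Ch.~6]{AW}, which here is the coarea formula, therefore gives
$$
\E\sum_{p_1,\dots,p_r\in Z(s_1,\dots,s_n)}\frac{Q(p_1,\dots,p_r)^n}{\prod_i\Jac(p_i)}\le\int_{M^r}\pi^{-nr}\,d\mathrm{vol}\le C^r .
$$
In Case 1 the sum is at least $e^{(A-nA')kr}=e^{Akr/2}$. So this case has probability at most $C^re^{-Akr/2}$.

\smallskip
\emph{Case 2: the selection stops earlier.} Then there is a subspace $W\subset H^0(M,L^k)^*$ of dimension less than $r$ which lies within squared distance $e^{-A'k}$ of $\ev_p$ for every bad $p$. Let $s_{n+1}$ be one more independent section with law $\gamma_k$. Write $s_{n+1}=s'+s''$, where $s''$ is its orthogonal projection to the annihilator of $W$. Given $s_1,\dots,s_n$, we have
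$$\|s'\|^2\le re^{-A'k}\quad\text{and}\quad\|s''\|^2\le2N_k$$
with probability at least $\frac12(\frac12e^{-A'k})^r$. When this happens, $|s_{n+1}(p)|^2\le CN_k^2e^{-A'k}$ at every bad zero. Suppose also that $\acal$ holds for $s_1,\dots,s_n$. Bounding all other contributions to \eqref{HT} by \eqref{SUP}, we get
$$\hgt(s_1,\dots,s_{n+1})\le-A'\epsilon k^{n+1}+Ck^n\log k .$$
By \eqref{RES1}, this inequality has probability at most $\exp(-cA'\epsilon k^{n+1}+o(k^{n+1}))$. By Fubini's theorem, the probability that Case 2 and $\acal$ both occur is at most
$$2\,(2e^{A'k})^r\,e^{-cA'\epsilon k^{n+1}+o(k^{n+1})}\le e^{-cA'\epsilon k^{n+1}/2+o(k^{n+1})}.$$

For large $A$, both cases have probability much smaller than $e^{-Bk^{n+1}}$.
\end{proof}

\begin{prop}\label{EQUIV}
For every smooth $(n-q,n-q)$-form $\beta$ and every $\epsilon>0$, the events $\{|\langle T_k-\overline T_k,\beta\rangle|>\epsilon\}$ are negligible.
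\end{prop}

\begin{proof}
The forms $\omega_\psi$, $\psi\in\hcal$, span the $(1,1)$-forms at each point. By a partition of unity we may thus assume that
$$\beta=f\,\omega_{\psi_{q+1}}\wedge\dots\wedge\omega_{\psi_n},$$
with $f$ smooth and $\psi_j\in\hcal$ strictly negative. Adjoin independent sections $s_j$ with laws $\gamma_k^{\psi_j}$ for $q<j\le n$. Put
$$s=(s_1,\dots,s_n),\qquad\tilde s=(s_1+\delta_k\xi_1,\dots,s_q+\delta_k\xi_q,s_{q+1},\dots,s_n),$$
$$X_k=k^{-n}\Big(\sum_{p\in Z(s)}f(p)-\sum_{p\in Z(\tilde s)}f(p)\Big).$$
Then $|X_k|\le2V\sup|f|$. By \eqref{MEAN} and \eqref{TYZ},
$$\langle T_k-\overline T_k,\beta\rangle=\E(X_k\,|\,s_1,\dots,s_q)+o(1),$$
with a deterministic bound on the error. If this conditional expectation exceeds $2\epsilon$ in modulus, then the conditional probability of $|X_k|>\epsilon$ is at least $\epsilon/(2V\sup|f|)$. By Markov's inequality it is therefore enough to show that $\{|X_k|>\epsilon\}$ is negligible for every $\epsilon>0$. By \eqref{TILT}, $\gamma_k^{\psi_j}\le e^{Ck^{n+1}}\gamma_k$, so for this purpose we may assume that all the sections have law $\gamma_k$.

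Fix $\epsilon',B>0$ and take $A$ from Lemma \ref{COND}. Outside an event of probability $2e^{-Bk^{n+1}}$, there are fewer than $\epsilon'k^n$ bad zeros of $s$, and $\acal$ holds for all the $s_j$ and $\xi_j$. In a fixed finite atlas with trivializations of $L$, these sections and their first two derivatives are then bounded by $e^{Ck}$.

Let $p$ be a zero which is not bad. In a chart, the smallest singular value of $ds(p)$ is at least $e^{-C_1k}$, with $C_1$ depending on $A$. By Taylor's formula there is $C_2>0$ such that
$$|s(z)|\ge\tfrac12e^{-C_1k}|z-p|\qquad\text{for }|z-p|\le e^{-C_2k}.$$
In particular $s$ has no other zero in this ball. Since $\delta_k$ is eventually smaller than any fixed exponential, Rouch\'e's theorem gives a zero of $\tilde s$ within distance $e^{-2C_2k}$ of $p$. Distinct points $p$ give distinct zeros. Almost surely both systems have exactly $Vk^n$ zeros, so
$$|X_k|\le2\epsilon'\sup|f|+o(1).$$
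As $\epsilon'$ and $B$ are arbitrary, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{LD}(1)}
We may assume $\inf_{\mathcal F}I_q>0$. Let $0<r<\inf_{\mathcal F}I_q$. By compactness, there are $\epsilon>0$ and finitely many functions $\ell=\ell_{\chi,\psi}$ such that the sets $\{\ell>r+\epsilon\}$ cover $\mathcal F$. For each of them,
$$
\Prob\big(\ell(T_k)>r+\epsilon\big)\le\Prob\big(\ell(\overline T_k)\ge r\big)+\Prob\big(|\ell(T_k)-\ell(\overline T_k)|>\epsilon\big).
$$
Apply Propositions \ref{SMOOTH} and \ref{EQUIV}, and let $r$ increase to $\inf_{\mathcal F}I_q$. \qed

\section{\label{LOWER}Lower bound and the rate function}

\subsection{Proof of Theorem \ref{LD}(2)}
We use the classical change of measure. Subtracting a small constant, which we afterwards let tend to zero, we may assume $\phi_j<0$.

Let the $s_j$ be independent with laws $\gamma_k^{\phi_j}$. With $Z_j$ as in Lemma \ref{GREEN}, the current $T_k-\omega_{\phi_1}\wedge\dots\wedge\omega_{\phi_q}$ is $dd^c$ of
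$$
\sum_{j=1}^qk^{-j}\big(\log|s_j|^2-k\phi_j\big)\,[Z_{j-1}]\wedge\omega_{\phi_{j+1}}\wedge\dots\wedge\omega_{\phi_q}.
$$
By \eqref{TYZ}, $\E\big|\log|s_j|^2-k\phi_j\big|=O(\log k)$ uniformly on $M$, and $s_j$ is independent of $Z_{j-1}$. So the displayed current has expected mass $O(\log k/k)$. Hence $T_k\in\ocal$ with probability tending to one under these laws. The bound for $\gamma_k$ follows from \eqref{TILT}. \qed

\medskip
Applying both parts of Theorem \ref{LD} to small neighborhoods, and using the lower semicontinuity of $I_q$, we get
\begin{equation}\label{ILE}
I_q(\omega_{\phi_1}\wedge\dots\wedge\omega_{\phi_q})\le-\sum_jE(\phi_j)\qquad(\phi_j\in\hcal,\ \phi_j\le0).
\end{equation}

\begin{rem}
Take a nonconstant $\phi\le0$ in $\hcal$ and $T^t=\omega_{t\phi}\wedge\omega^{q-1}$ for $0<t\le1$. Then $D(T^t)=tD(T^1)>0$ and $|E(t\phi)|\le t\sup|\phi|$. The sets $\{D>\epsilon\}$ are open. So for each small $\epsilon$, the probability in Theorem \ref{UNIF} is eventually at least $e^{-C\epsilon k^{n+1}}$.
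\end{rem}

\subsection{Proof of Theorem \ref{EXACT}}
We begin with an identity. Let $\phi\in\hcal$ and $S=\omega^{n-q+1}+dd^c\chi\ge0$. By \eqref{THETA},
$$\langle\omega_\phi^q-\omega^q,\chi\rangle=\int_M\phi\,\Theta_{q-1}(\phi)\wedge(S-\omega^{n-q+1}).$$
Also $\Theta_{q-1}(\phi)\wedge\omega^{n-q+1}+\omega_\phi^q\wedge\Theta_{n-q}(\phi)=\Theta_n(\phi)$. Therefore
\begin{equation}\label{ID}
\ell_{\chi,\phi}(\omega_\phi^q)=-qE(\phi)+\frac1V\int_M\phi\,\Theta_{q-1}(\phi)\wedge S .
\end{equation}

\smallskip
\noindent{\bf (1)} Suppose that $\phi$ vanishes on $Y=Z(f_0,\dots,f_{n-q})$, where $f_i\in H^0(M,L^r)$. The functions
$$v_\epsilon=\frac1r\log\Big(\epsilon+\sum_i|f_i|^2\Big),\qquad\epsilon>0,$$
are smooth and $\omega$-psh. By \eqref{THETA}, $S_\epsilon=\omega_{v_\epsilon}^{n-q+1}$ is an admissible choice of $S$. Off $Y$, the form $r\omega_{v_0}$ is a pullback from $\CP^{n-q}$, so $S_\epsilon\to0$ locally uniformly there. The positive measures $\Theta_{q-1}(\phi)\wedge S_\epsilon$ have mass $qV$ and thus concentrate on $Y$. Hence the integral in \eqref{ID} tends to zero, and $I_q(\omega_\phi^q)\ge-qE(\phi)$. The reverse inequality is \eqref{ILE}. The statement about probabilities follows from Theorem \ref{LD}.

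\smallskip
\noindent{\bf (2)} Every element of $\ccal_1$ is of the form $\omega_\phi$, with $\phi$ an $\omega$-psh function and $\sup\phi=0$. Every smooth nonnegative volume form of mass $V$ is of the form $\omega^n+dd^c\chi$. The essential supremum of $\phi$ equals its supremum, so
$$D(\omega_\phi)=-\frac1V\int_M\phi\,\omega^n .$$
For $\psi\in\hcal$ with $\psi\ge\phi$, integration by parts and \eqref{THETA} give
\begin{align*}
\langle\omega_\phi,\psi\,\Theta_{n-1}(\psi)\rangle&=\int_M\psi\,\omega_\psi\wedge\Theta_{n-1}(\psi)+\int_M(\phi-\psi)(\omega_\psi^n-\omega^n)\\
&\le(n+1)VE(\psi)-\int_M\phi\,\omega^n .
\end{align*}
Hence $I_1(\omega_\phi)\ge-E(\psi)$. Taking $\psi=\psi_j$ decreasing to $\phi$, we get $I_1(\omega_\phi)\ge-E(\phi)$.

Moreover $\omega_{\psi_j}\to\omega_\phi$ and $\sup\psi_j\to0$. Theorem \ref{LD}(2), applied to $\psi_j-\sup\psi_j$, gives the lower bound $E(\phi)$ for every neighborhood of $\omega_\phi$. Likewise \eqref{ILE} and lower semicontinuity give $I_1(\omega_\phi)\le-E(\phi)$. Together with Theorem \ref{LD}(1), this is the full large deviations principle. \qed

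\subsection{Proof of Corollary \ref{LAPLACE}}
Let $\Xi=\frac1V\int v\,\omega^n-E(\phi)$. Since $q=n$ and $f=v-\phi$, for every $T\in\ccal_n$ we have
$$\tfrac1V\langle T,f\rangle=\Xi+\ell_{v,\phi}(T)\le\Xi+I_n(T).$$
The exponent in the corollary is $\frac{a_k}V\langle T_k,f\rangle$. So Theorem \ref{LD}(1) and the upper bound in Varadhan's Lemma show that the upper limit is at most $\Xi$. By \eqref{ID} and $\phi\,\omega_v=0$,
$$\tfrac1V\langle\omega_\phi^n,f\rangle=\Xi-nE(\phi).$$
Restricting the expectation to small neighborhoods of $\omega_\phi^n$ and using Theorem \ref{LD}(2), we find that the lower limit is at least $\Xi$. \qed

\subsection{Proof of Corollary \ref{HOLE}}
If a current $T\in\ccal_q$ vanishes on $\Omega$, then a fixed test form supported in $\Omega$ shows that $D(T)\ge\epsilon(\Omega)>0$. The upper bound thus follows from Theorem \ref{UNIF}.

For the lower bound we argue as in \cite{SZZ}. Let $\sigma\in H^0(M,L)$ have no zero on $\overline\Omega$, with $|\sigma|\le1$. By \eqref{SUP}, for $C$ large no section in the ball of radius $e^{-Ck}$ about $\sigma^k$ vanishes on $\Omega$. The section $s_1$ lies in this ball with probability at least $e^{-C'k^{n+1}}$. \qed

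\end{document}
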